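\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OOO}{{\mathcal O}}
\DeclareMathOperator{\sgn}{sgn}

\title[The Laytimi--Nahm vanishing theorem]{A Short Proof of the Laytimi--Nahm Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laytimi and Nahm found a range, symmetric in $p$ and $q$, in which
$H^{p,q}(X,S^\alpha E\otimes\wedge^\beta E\otimes L)$ vanishes as soon as
$S^{\alpha+\beta}E\otimes L$ is ample. We deduce their theorem from the
Koszul complex of the tautological sequence on a Grassmann bundle. The proof
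uses neither Schur functors nor the Borel--Weil--Bott theorem. It also shows
that the bound is attained for all $\alpha\ge0$ and
$1\le\beta\le\operatorname{rank}E$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, carrying a
vector bundle $E$ of rank $e$ and a line bundle $L$. For a vector bundle $F$
on $X$ we write $H^{p,q}(X,F)=H^q(X,\Omega^p_X\otimes F)$. This group is zero
unless $0\le p,q\le n$.

\begin{Def}
For an integer $x\ge0$, let $\delta(x)$ be the largest positive integer $r$
with $\binom r2\le x$.
\end{Def}

We give a new proof of the main theorem of \cite{LN12}.

\begin{thm}[Laytimi--Nahm]\label{main}
Let $\alpha,\beta\ge0$ and $0\le p,q\le n$ be integers, and put
$r_0=\min\{\beta,\delta(n-p),\delta(n-q)\}$. Suppose that
$S^{\alpha+\beta}E\otimes L$ is ample. Then
\[
H^{p,q}(X,S^\alpha E\otimes\wedge^\beta E\otimes L)=0
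\]
whenever
\[
p+q-n>(r_0+\alpha)(e+\alpha-\beta)-\alpha(\alpha+1).
\]
\end{thm}

The version for hook Schur functors in \cite[\S2]{LN12} follows by passing to
a direct summand. Setting $\alpha=0$ or $\beta=0$ gives:

\begin{corol}
If $S^kE\otimes L$ is ample, then
\begin{align*}
H^{p,q}(X,\wedge^kE\otimes L)&=0\quad\text{for }\ p+q-n>r_0(e-k),\\
H^{p,q}(X,S^kE\otimes L)&=0\quad\text{for }\ p+q-n>k(e-1),
\end{align*}
where $r_0=\min\{k,\delta(n-p),\delta(n-q)\}$.
\end{corol}

The theorem goes back to Nahm \cite{N}. The proofs in \cite{LN98,LN12}, and
Chaput's extension to products of hooks \cite{Ch}, use the Borel--Le Potier
spectral sequence of an ample line bundle, such as $(\det Q)^l$ on the bundle
$G_r(E)$ of rank $r$ quotients $Q$ of $E$. The terms of that sequence come
from a computation of Manivel \cite{M} based on Bott's theorem. They are hooks
when the weight $k=\alpha+\beta$ is large, so $E$ must first be enlarged. In
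\cite{LN12} the case $r_0=\beta$ is obtained from a separate theorem
\cite{LN05}.

We work instead with $S^{k-r}Q\otimes\det Q$. The terms of its Koszul
resolution have, up to shifts, the Dolbeault cohomology of the bundles
$S^aE\otimes\wedge^{k-a}E$ themselves, and this holds for every $k$. Thus
Manivel's computation and the reduction to large weight both disappear, and
the three possible values of $r_0$ are treated at once. Positivity enters only
through the Kodaira--Akizuki--Nakano theorem and the ampleness of tensor
products.

The numerical side of the proof is due to Laytimi and Nahm. The choice of $r$
by means of $\delta$, inequalities of the form \eqref{step}, and the estimates
leading to the gain $\mu^2\pm1$ in \eqref{gain} are found in \cite[\S3]{LN98}
and \cite[\S5]{LN12}. The new part is the derivation of \eqref{step} in
Section~\ref{koszul}. We also replace their ordered induction by the choice of
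an extremal counterexample.

\section{Some Classical Lemmas}

Let $V$ be a vector bundle of rank $v$ on a smooth projective variety $Z$. For
$0\le j\le v$, let $\pi:G_j(V)\to Z$ be the bundle of rank $j$ quotients of
$V$, with tautological sequence
\[
0\to U\to V\to Q\to0 .
\]
We put $\PP(V)=G_1(V)$ and omit pull-backs from the notation. Let $F$ be any
vector bundle on $Z$. The first two lemmas are well known. We include their
proofs to show how little they require.

\begin{lem}[Leray--Hirsch]\label{LH}
There are integers $b_d\ge1$ such that
\[
H^{p,q}(G_j(V),F)\simeq\bigoplus_{d=0}^{j(v-j)}H^{p-d,q-d}(Z,F)^{\oplus b_d}.
\]
\end{lem}

\begin{proof}
The Dolbeault cohomology of a fibre has a basis of polynomials in the Chern
classes of $Q$, with $b_d\ge1$ elements in bidegree $(d,d)$ for
$0\le d\le j(v-j)$. Wedging with the corresponding Chern forms maps a sum of
shifted Dolbeault complexes of $F$ on $Z$ to the direct image of the Dolbeault
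complex of $F$ on $G_j(V)$. By the K\"unneth formula over small polydiscs in
$Z$, this map of complexes of fine sheaves is a quasi-isomorphism.
\end{proof}

\begin{lem}[Le Potier \cite{LP}]\label{LP}
\[
H^{p,q}(G_j(V),\det Q\otimes F)\simeq H^{p,q}(Z,\wedge^jV\otimes F).
\]
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Put $G=G_j(V)$. The
bundle $\Omega^p_G$ has a filtration with quotients
$\Omega_Z^{p-i}\otimes\Omega^i_{G/Z}$, and $R\pi_*\det Q=\wedge^jV$. So it
suffices to show, when $Z$ is a point, that $H^{i,q}(G,\det Q)=0$ for $i\ge1$
and all $q$.

We have $\PP(Q)=G_{j-1}(U_1)$, where $U_1$ is the tautological subbundle on
$\PP(V)$. By Lemma~\ref{LH} and the induction hypothesis, $H^{i,q}(G,\det Q)$
is a direct summand of
\[
H^{i+j-1,\,q+j-1}(\PP(Q),\det Q)\simeq
H^{i+j-1,\,q+j-1}(\PP(V),(\wedge^{j-1}U_1)(1)).
\]
The last group vanishes because of the exact sequence
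\[
0\to(\wedge^{j-1}U_1)(1)\to(\wedge^{j-1}V)(1)\to(\wedge^{j-2}V)(2)\to\dots
\to\OOO(j)\to0,
\]
since $\Omega^a(t)$ has no cohomology on a projective space for $1\le t\le a$
\cite[Ch.~I, \S1.1]{OSS}.
\end{proof}

We quote two facts about ampleness.
\begin{itemize}
\item[(A)] If $N$ is an ample line bundle on a smooth projective variety $W$,
then $H^{p,q}(W,N)=0$ for $p+q>\dim W$ (Kodaira--Akizuki--Nakano \cite{AN}).
\item[(B)] If $k\ge1$ and $S^kE\otimes L$ is ample, then
$E^{\otimes k}\otimes L$ is ample. Indeed, the $\mathbb Q$-twisted bundle
$E\langle\frac1kc_1(L)\rangle$ is ample because its $k$-th symmetric power is,
and tensor products of ample $\mathbb Q$-twisted bundles are ample
(Hartshorne's theorems \cite{H}, in the form given in \cite[\S6.2.A]{Laz}).
\end{itemize}

The next lemma is proved by the usual argument for vanishing theorems of
Le Potier--Sommese type; compare \cite{S,LN05}.

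\begin{lem}\label{end}
Let $1\le r\le e$ and $m\ge0$. If $S^{r+m}E\otimes L$ is ample, then
\[
H^{p,q}(G_r(E),S^mQ\otimes\det Q\otimes L)=0
\]
for $p+q>n+r(e-r)+m(r-1)$.
\end{lem}

\begin{proof}
Let $W$ be the fibre product of $m$ copies of $\PP(Q)$ over $G_r(E)$. It has
dimension $n+r(e-r)+m(r-1)$. The Pl\"ucker and Segre maps embed $W$ in
$\PP(E^{\otimes m}\otimes\wedge^rE\otimes L)$, and $\OOO(1)$ restricts to
$N=\OOO(1,\dots,1)\otimes\det Q\otimes L$. The bundle
$E^{\otimes m}\otimes\wedge^rE\otimes L$ is a quotient of
$E^{\otimes(r+m)}\otimes L$, so $N$ is ample by (B). Applying Lemma~\ref{LP}
$m$ times, with $j=1$, gives
\[
H^{p,q}(W,N)\simeq H^{p,q}(G_r(E),Q^{\otimes m}\otimes\det Q\otimes L).
\]
As $S^mQ$ is a direct summand of $Q^{\otimes m}$, we conclude by (A).
\end{proof}

\section{The Koszul Spectral Sequence}\label{koszul}

Fix $k\ge1$ such that $S^kE\otimes L$ is ample, and abbreviate
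\[
H^{p,q}_a=H^{p,q}(X,S^aE\otimes\wedge^{k-a}E\otimes L).
\]
Let $1\le r\le\min\{k,e\}$, and put $m=k-r$ and $Y=G_r(E)$. The tautological
sequence on $Y$ gives the exact Koszul complex
\[
0\to\wedge^mU\to E\otimes\wedge^{m-1}U\to\dots\to S^mE\to S^mQ\to0 .
\]
Such complexes are a familiar means of passing between vanishing theorems for
exterior and symmetric powers; see for instance \cite[\S3.1]{Br}. Tensoring
with $\det Q\otimes L$, we get an exact complex $K^\bullet$ with
\begin{align*}
K^a&=S^aE\otimes\wedge^{m-a}U\otimes\det Q\otimes L\qquad(0\le a\le m),\\
K^{m+1}&=S^mQ\otimes\det Q\otimes L .
\end{align*}
Lemma~\ref{end} controls the last term. The others lead back to $X$.

\begin{lem}\label{terms}
Let $0\le a\le m$. Then $H^{s,t}(Y,K^a)\ne0$ if and only if
$H_a^{s-d,\,t-d}\ne0$ for some $d$ with $0\le d\le r(m-a)$.
\end{lem}

\begin{proof}
Put $i=m-a$, so that $r+i=k-a$, and $F=S^aE\otimes L$. If $r+i>e$, all the
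groups are zero. Otherwise let $T$ be the bundle of flags of quotients
$E\to Q'\to Q$, of ranks $r+i$ and $r$. Over $Y$ it is the Grassmann bundle
$G_i(U)$, whose tautological quotient is $\ker(Q'\to Q)$. Over $G_{r+i}(E)$ it
is the Grassmann bundle $G_r(Q')$. Lemmas \ref{LP}, \ref{LH} and \ref{LP}, in
this order, give
\begin{align*}
H^{s,t}(Y,\wedge^iU\otimes\det Q\otimes F)
&\simeq H^{s,t}(T,\det Q'\otimes F)\\
&\simeq\bigoplus_{d=0}^{ri}
 H^{s-d,\,t-d}(G_{r+i}(E),\det Q'\otimes F)^{\oplus b_d}\\
&\simeq\bigoplus_{d=0}^{ri}\bigl(H_a^{s-d,\,t-d}\bigr)^{\oplus b_d}.\qedhere
\end{align*}
\end{proof}

Since $K^\bullet$ is exact, a non-zero group of high degree now forces another
one.

\begin{prop}\label{key}
Let $\alpha\ge0$, $\beta=k-\alpha$ and $1\le r\le\beta$. Suppose that
$H^{p,q}_\alpha\ne0$ and
\begin{equation}\label{high}
p+q-n>r(e-\beta)+\alpha(r-1).
\end{equation}
Then $H^{p',q'}_{\alpha+\mu}\ne0$ for some integers $\mu\ne0$, $p'$, $q'$ with
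$0\le\alpha+\mu\le k-r$ and
\begin{equation}\label{step}
p'-p\ge r\mu,\qquad q'-q\ge(r-1)\mu+\sgn\mu .
\end{equation}
\end{prop}

\begin{proof}
We have $r\le\beta\le e$, as $H^{p,q}_\alpha\neq0$, so $K^\bullet$ is defined.
Put
\[
s=p+r(\beta-r),\qquad t=q+r(\beta-r).
\]
The hypercohomology spectral sequence of the exact complex
$\Omega_Y^s\otimes K^\bullet$ has $E_1^{a,b}=H^{s,b}(Y,K^a)$ and converges to
zero. Since $m-\alpha=\beta-r$, Lemma~\ref{terms} gives $E_1^{\alpha,t}\ne0$.
Hence some differential leaving or entering the position $(\alpha,t)$ is
non-zero. Its other end gives an integer $\mu\ne0$ with
\[
H^{s,\,t-\mu+\sgn\mu}(Y,K^{\alpha+\mu})\ne0 .
\]
If $\alpha+\mu=m+1$, then $\mu=\beta-r+1$, and by \eqref{high} the total
degree of this group is
\[
p+q+(2r-1)(\beta-r)>n+r(e-r)+m(r-1).
\]
This contradicts Lemma~\ref{end}. So $0\le\alpha+\mu\le m$, and
Lemma~\ref{terms} gives $H^{p',q'}_{\alpha+\mu}\ne0$ with
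\[
p'=s-d,\qquad q'=t-\mu+\sgn\mu-d,\qquad d\le r(\beta-r-\mu).
\]
These relations imply \eqref{step}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Put $k=\alpha+\beta$. For $k=0$ the theorem is (A), so let $k\ge1$. The case
$\beta=0$ follows from the case $\beta=1$, since $S^kE$ is a direct summand of
$S^{k-1}E\otimes E$ and the bound is $k(e-1)$ in both cases.

Keep $k$ fixed, and consider the finitely many triples $(\alpha,p,q)$ with
$0\le\alpha<k$ and $H^{p,q}_\alpha\ne0$. For each of them
$\beta=k-\alpha\le e$, and $r_0$ is the largest positive integer $r$ such that
\begin{equation}\label{rmax}
r\le\beta,\qquad \max\{p,q\}+\binom r2\le n .
\end{equation}
Call $\varepsilon=p+q-n-B(\alpha,r_0)$ the \emph{excess} of the triple, where
\[
B(\alpha,r)=(r+\alpha)(e-k+2\alpha)-\alpha(\alpha+1).
\]
The theorem says that no triple has positive excess.

Suppose the contrary. Among the triples of largest excess, choose
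$(\alpha,p,q)$ with $\alpha$ smallest, and write $r$ for its $r_0$. Since
\begin{equation}\label{B}
B(\alpha,r)=r(e-\beta)+\alpha(r-1)+\alpha(e-\beta),
\end{equation}
condition \eqref{high} holds. Proposition~\ref{key} yields a second triple
$(\alpha+\mu,p',q')$. Write $r'$ for its $r_0$ and $\varepsilon'$ for its
excess.

We claim that $r'\le r-\mu$. If not, $\nu=r+1-r'$ satisfies $\nu\le\mu$. Every
integer $\nu$ satisfies $\nu(\nu-1)/2\ge\max\{0,\nu-\sgn\nu\}$, so
\eqref{step} gives
\begin{align*}
\binom{r+1}2-\binom{r'}2=r\nu-\frac{\nu(\nu-1)}2
&\le\min\{r\nu,\ (r-1)\nu+\sgn\nu\}\\
&\le\min\{p'-p,\ q'-q\}.
\end{align*}
Therefore $\max\{p,q\}+\binom{r+1}2\le\max\{p',q'\}+\binom{r'}2\le n$. Also
$r+1\le r'+\mu\le\beta$. Thus $r+1$ satisfies \eqref{rmax}, contrary to the
definition of $r$. This proves the claim.

The function $B(\alpha+\mu,\cdot)$ is non-decreasing, because
$k-(\alpha+\mu)\le e$ and $\alpha+\mu\ge0$. Hence
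\[
B(\alpha+\mu,r')\le B(\alpha+\mu,r-\mu)=B(\alpha,r)+(2r-1)\mu-\mu^2 .
\]
By \eqref{step} we have $p'+q'\ge p+q+(2r-1)\mu+\sgn\mu$. Subtracting,
\begin{equation}\label{gain}
\varepsilon'\ge\varepsilon+\mu^2+\sgn\mu .
\end{equation}
If $\mu\ne-1$, the second triple has a larger excess. If $\mu=-1$, it has at
least the same excess and a smaller first entry. Both contradict our choice,
and Theorem~\ref{main} is proved. \qed

\section{Optimality}

Laytimi and Nahm showed by an example that the bound is attained for
$\beta=1$. As a complement, not needed for the proof above, we note that
Proposition~\ref{key} carries their example over to the other values of
$\beta$.

\begin{prop}
Given $\alpha\ge0$ and $1\le r\le\beta\le e$, there are $X,E,L,p,q$ such that
$S^{\alpha+\beta}E\otimes L$ is ample, $r_0=r$,
\[
p+q-n=(r+\alpha)(e+\alpha-\beta)-\alpha(\alpha+1),
\]
and $H^{p,q}(X,S^\alpha E\otimes\wedge^\beta E\otimes L)\ne0$.
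\end{prop}

\begin{proof}
First let $\beta=r$, and put $k=\alpha+r$. Take $X=G_e(\CC^{e+k})$, so that
$n=ek$. Let $E$ be the tautological quotient and $L=\det E$. As $E$ is
globally generated and $L$ is ample, $S^kE\otimes L$ is ample. For
$1\le j\le r$ put $p_j=n-\binom j2$ and $q_j=p_j-k$. For $(k-j,p_j,q_j)$ we
have $r_0=j$ and
\[
p_j+q_j-n=k(e-1)-j(j-1)=B(k-j,j).
\]
We show by induction that $H^{p_j,q_j}_{k-j}\ne0$. For $j=1$ this is the
example of \cite[\S6]{LN12}. Suppose it holds for some $j<r$. Then
$(k-j)(e-j)>0$, so by \eqref{B} Proposition~\ref{key} applies with $j$ in
place of $r$. The derivation of \eqref{gain} from \eqref{step} did not use the
extremal choice of the triple. Here $\varepsilon=0$, and $\varepsilon'\le0$ by
Theorem~\ref{main}. Hence $\mu=-1$ and both inequalities in \eqref{step} are
equalities. Thus $(p',q')=(p_{j+1},q_{j+1})$, which completes the induction.
The case $j=r$ is the required example.

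For $\beta>r$, take the example just constructed in rank $e-\beta+r$, and
replace $E$ by the globally generated bundle
$E\oplus\OOO_X^{\oplus(\beta-r)}$. The old cohomology group is a direct
summand of the new one. We still have $r_0=\delta(n-p_r)=r$, and the bound is
unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Y. Akizuki, S. Nakano, \emph{Note on Kodaira--Spencer's proof of
Lefschetz theorems}, Proc. Japan Acad. \textbf{30} (1954), 266--272.

\bibitem{Br} M. Brion, \emph{Vanishing theorems for Dolbeault cohomology of
log homogeneous varieties}, arXiv:0812.2658.

\bibitem{Ch} P.-E. Chaput, \emph{Th\'eor\`emes d'annulation et lieux de
d\'eg\'en\'erescence en petit corang}, Doc. Math. \textbf{9} (2004), 499--525.

\bibitem{H} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES
\textbf{29} (1966), 63--94.

\bibitem{LN98} F. Laytimi, W. Nahm, \emph{Vanishing theorems for products of
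exterior and symmetric powers}, arXiv:math/9809064.

\bibitem{LN05} F. Laytimi, W. Nahm, \emph{A vanishing theorem}, Nagoya Math.
J. \textbf{180} (2005), 35--43.

\bibitem{LN12} F. Laytimi, W. Nahm, \emph{A general vanishing theorem},
arXiv:1211.6283.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II},
Springer, 2004.

\bibitem{LP} J. Le Potier, \emph{Cohomologie de la grassmannienne \`a valeurs
dans les puissances ext\'erieures et sym\'etriques du fibr\'e universel},
Math. Ann. \textbf{226} (1977), 257--270.

\bibitem{M} L. Manivel, \emph{Un th\'eor\`eme d'annulation pour les puissances
ext\'erieures d'un fibr\'e ample}, J. reine angew. Math. \textbf{422} (1991),
91--116.

\bibitem{N} W. Nahm, \emph{A vanishing theorem for products of exterior and
symmetric powers}, preprint, Bonn, 1995 (as cited in \cite{LN98}).

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector Bundles on
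Complex Projective Spaces}, Birkh\"auser, 1980.

\bibitem{S} A. J. Sommese, \emph{Submanifolds of Abelian varieties}, Math.
Ann. \textbf{233} (1978), 229--256.

\end{thebibliography}

\end{document}
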